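# Leadership in Singleton Congestion Games: Short Proofs of What is Hard and What is Easy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Marchesi, Gatti, and Coniglio classified the complexity of optimistic and pessimistic Stackelberg equilibria in singleton congestion games. We give a short, self-contained proof of their classification. With different action spaces, both inapproximability results follow from one game whose equilibria are the orientations of a graph. With identical action spaces and nonmonotonic costs, they follow from two small reductions from SUBSET SUM that share one rounding step. With identical action spaces and monotonic costs, one exchange inequality yields the polynomial-time algorithm. We also shorten and speed up the algorithm for pure commitments.

## 1. Introduction

A Stackelberg game is played in two stages: a *leader* announces a possibly mixed strategy, and the *followers* respond with an equilibrium of the game that remains [1, 2]. They may pick the equilibrium that is best for the leader (the *optimistic* case) or the one that is worst for her (the *pessimistic* case). In a *singleton congestion game*, each player uses one resource and pays a cost determined by how many players use it.

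### 1.1. State of the Art

Leadership in these games was introduced by Marchesi, Coniglio, and Gatti [3]. The classification we reprove is due to Castiglioni, Marchesi, Gatti, and Coniglio [4], and our numbering and comparisons refer to the arXiv version of that work. It was later extended to user classes and non-singleton actions [5]. We know of no later simplification of its proofs.

### 1.2. Original Contributions

Table 1 lists the results. "Hard" means NP-hard and not in Poly-APX unless P = NP.

| Action spaces | Costs | Commitment | Complexity | In [4] | Here |
|---|---|---|---|---|---|
| Different | monotonic | pure or mixed | hard | Thms. 1–2, Cors. 1–4 | Thm. 1, Cor. 1 |
| Identical | arbitrary | mixed | hard | Thms. 3–6 | Thms. 2–3 |
| Identical | monotonic | pure or mixed | $O(nr\log r)$ | Thms. 7–9 | Thm. 4 |
| Identical | arbitrary | pure | $O(n^3r^3)$ | Cor. 5, with $O(n^4r^4)$ | Thm. 5 |

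*Table 1: The classification for $n$ players and $r$ resources. Each row covers both tie-breaking rules. As in [4], the pessimistic mixed case of the third row requires strictly monotonic followers' costs.*

The proofs differ from the earlier ones, and borrow from them, as follows.

* **Different action spaces.** Two reductions from 3SAT, each with five families of followers, are replaced by one game with a follower per edge and per vertex of a graph. The link between orientations, vertex covers, and independent sets is known [6]. Sending displaced players to a common outside resource is a device used in [3, 4, 7, 8].
* **Identical action spaces, optimistic case.** We keep the idea from [4] of encoding numbers as probabilities and pinning them between two deviations. There, this takes two auxiliary resources and a case analysis that is carried out twice. We use one auxiliary resource with a linear cost, for which the two deviation inequalities collapse into an equation.
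* **Identical action spaces, pessimistic case.** Our gadget is a trimmed version of the one in [4]. It gives a closed formula for the leader's cost, and hence hardness and inapproximability at once.
* **Algorithms.** The greedy algorithm is that of [3, 4]; see also [9]. We apply the inequality chain of [4, Thm. 8] directly to its output, which removes the analysis of improvement paths. For arbitrary costs we follow the threshold method of [7, 10], but guess just one resource and its load.

### 1.3. Structure of the Work

Section 2 fixes the model. Sections 3 and 4 prove hardness for different and identical action spaces, respectively. Section 5 gives the algorithms, and Section 6 concludes.

## 2. Preliminaries

A *Stackelberg singleton congestion game* (SSCG) has a leader, $n-1\ge1$ followers, and a set $R$ of $r\ge2$ resources. Each player has a nonempty set of available resources and chooses one of them. If $x\in\{1,\dots,n\}$ players use resource $i$, then a follower using it pays $c_{i,f}(x)$, and the leader, if she uses it, pays $c_{i,\ell}(x)$. The costs are rational numbers listed in the input.

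The game is *symmetric* (an SSSCG) if all resources are available to all players. Costs are *weakly monotonic* if they are nondecreasing in $x$, and *strictly monotonic* if they are increasing.

A *commitment* is a distribution $\sigma$ on the leader's resources, and $e_i$ denotes the pure commitment to $i$. The followers play pure strategies. The *load* $\nu_i$ is the number of followers on $i$, and the vector $\nu$ is their *configuration*. When $x$ followers use $i$, each has expected cost

$$c_i^\sigma(x)=(1-\sigma_i)\,c_{i,f}(x)+\sigma_i\,c_{i,f}(x+1).$$

The followers are at a *Nash equilibrium* (NE) for $\sigma$ if $c_i^\sigma(\nu_i)\le c_j^\sigma(\nu_j+1)$ whenever a follower uses $i$ and $j\ne i$ is available to her. An NE always exists [11]. The leader pays $\sum_i\sigma_i c_{i,\ell}(\nu_i+1)$.

Let $v^{o}(\sigma)$ and $v^{p}(\sigma)$ be the leader's smallest and largest cost over the NEs for $\sigma$. An *optimistic Stackelberg equilibrium* (OSE) is a commitment minimizing $v^o$, together with an NE attaining that value. A *pessimistic* one (PSE) is defined in the same way from $v^p$. A PSE need not exist.

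**Definition 1.** Computing an OSE is *gap-hard* in a class of games if there is a polynomial-time map from an instance of some NP-complete problem and a rational $\epsilon\in(0,1)$ to a game in the class, with positive leader's costs, such that:

* for one of the two answers, the game has an OSE of cost $\epsilon$;
* for the other answer, $v^o(\sigma)\ge1$ for every $\sigma$.

For PSEs, the definition is the same with $v^p$ in place of $v^o$.

A gap-hard problem is NP-hard. It is also not in Poly-APX unless P = NP. Indeed, for an instance of length $L$, take $\epsilon=2^{-L}$. The game has size polynomial in $L$, so for large $L$ any polynomial-factor approximation of the leader's equilibrium cost separates $\epsilon$ from $1$.

We use the NP-completeness of the following problems [12].

* VERTEX COVER and INDEPENDENT SET: given a graph without isolated vertices and an integer $k\ge1$, is there a vertex cover of size less than $k$, or, respectively, an independent set of size at least $k$?
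* SUBSET SUM: given a list of positive integers and a positive target, does some sublist sum to the target?

## 3. Hardness and Inapproximability in SSCGs

**Theorem 1.** *Computing an OSE and computing a PSE are gap-hard in SSCGs with weakly monotonic costs. This holds even if the leader has one action, her costs equal the followers', and each follower has two actions.*

*Proof.* Let $G=(V,E)$ be a graph without isolated vertices, and let $k\ge1$.

**Mapping.** The resources are the vertices and one extra resource $t$.

* Each edge $uv$ is a follower with actions $\{u,v\}$.
* Each vertex $v$ has its own follower, with actions $\{v,t\}$.
* The leader's only action is $t$.

Put $b_v=1$ for all $v$ in the optimistic case, and $b_v=\deg v$ for all $v$ in the pessimistic case. All players have the costs

$$c_v(x)=\begin{cases}0&x\le b_v,\\2&x>b_v,\end{cases}\qquad\qquad c_t(x)=\begin{cases}\epsilon&x\le k,\\1&x>k.\end{cases}$$

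**Equilibria.** Orient each edge towards the endpoint chosen by its follower. Call $v$ *full* if at least $b_v$ edges point to it. The cost of $t$ lies strictly between $0$ and $2$. Hence the unique best response of the follower of $v$ is $t$ if $v$ is full, and $v$ otherwise.

Once the vertex followers respond in this way, no edge follower gains by moving. If $b_v=1$ for all $v$, every vertex is occupied, so any move costs $2$. If $b_v=\deg v$ for all $v$, no vertex $v$ has more than $b_v$ users, so every edge follower pays $0$.

Thus the NEs correspond exactly to the orientations of $G$. The leader pays $\epsilon$ if fewer than $k$ vertices are full, and $1$ otherwise.

**Optimistic case.** The full vertices form a vertex cover. Conversely, given a vertex cover, we can point every edge into it, leaving all other vertices non-full. So an OSE costs $\epsilon$ if $G$ has a vertex cover of size less than $k$, and $1$ otherwise.

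**Pessimistic case.** A vertex is full when all its edges point to it, so the full vertices form an independent set. Conversely, all vertices of an independent set can be made full simultaneously. So a PSE costs $1$ if $G$ has an independent set of size at least $k$, and $\epsilon$ otherwise. ∎

In this game the leader may be regarded as an ordinary player, which gives the following.

**Corollary 1.** *In singleton congestion games without a leader, finding an NE that minimizes, or one that maximizes, the cost of a given player is NP-hard.*

## 4. Hardness and Inapproximability in SSSCGs

Both reductions start from a SUBSET SUM instance with numbers $a_1,\dots,a_m$ and target $s$. We may assume that every $a_i<s$ and that all solutions have the same known size $k\le m$. To see this, take any instance with numbers $u_1,\dots,u_k$, where $k\ge2$, and target $T$. Choose an integer $Q>T+\sum_i u_i$. Use the numbers $Q+u_1,\dots,Q+u_k$ and $k$ copies of $Q$, with target $s=kQ+T$. The solutions of the new instance are the old solutions padded to size $k$.

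Set

$$w_i=\frac{a_i}{s}\in\Big[\frac1s,\,1-\frac1s\Big],\qquad \delta=\frac1{(m+1)s}.$$

In both games the resources are the *items* $1,\dots,m$ and one extra resource $t$. Each leader's cost is either $\epsilon$ or $1/\delta$, so a commitment of value $\epsilon$ is optimal. For a set $S$ of items, write $\sigma(S)=\sum_{i\in S}\sigma_i$.

**Lemma 1.** *If $1-\sigma(S)<\delta$ and $|\sigma_i-w_i|<\delta$ for all $i\in S$, then $\sum_{i\in S}a_i=s$.*

*Proof.* The triangle inequality gives $|\sum_{i\in S}w_i-1|<(m+1)\delta=1/s$. So the integers $\sum_{i\in S}a_i$ and $s$ differ by less than $1$. ∎

### 4.1. Finding an OSE

**Theorem 2.** *Computing an OSE in SSSCGs is gap-hard.*

*Proof.* **Mapping.** There are $5m$ followers. With $M=5m+3$, their costs are

$$c_{i,f}(x)=\begin{cases}2k+x-w_i&x\in\{2,3,4\},\\ M&\text{otherwise,}\end{cases}\qquad\qquad c_{t,f}(x)=M-x.$$

The leader pays $\epsilon$ on an item of load two, and $1/\delta$ in every other situation. We show that an OSE costs $\epsilon$ if the instance has a solution, and that a cost below $1$ is possible only if it has one.

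**If.** Let $S$ be a solution, so that $|S|=k$. For $i\in S$, put $\sigma_i=w_i$ and $\nu_i=2$. Place the other $5m-2k$ followers on $t$.

A follower pays $2k+2$ on an item and $2k+3$ on $t$. Moving to $t$ costs $2k+2$, and moving to an item costs $2k+3$ or $M\ge 2k+3$. So $\nu$ is an NE, and the leader pays $\epsilon$.

**Only if.** Suppose the leader pays less than $1$ at an NE $\nu$ for $\sigma$. Let $S$ be the set of items of load two. Then $\sigma_t\le1-\sigma(S)<\delta$.

Resource $t$ is occupied. Otherwise some item would have at least five followers, who would pay $M$ and would gain by moving to $t$.

Fix $i\in S$. No follower gains by moving from $i$ to $t$, or from $t$ to $i$, so

$$2k+2+\sigma_i-w_i\;\le\; M-\nu_t-1-\sigma_t\;\le\;2k+2+\sigma_i-w_i .$$

Equality holds throughout, and therefore $\sigma_i+\sigma_t-w_i$ is an integer. This integer lies in $(-1,1)$, so it is $0$. Hence $|\sigma_i-w_i|=\sigma_t<\delta$, and Lemma 1 shows that $S$ is a solution. ∎

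### 4.2. Finding a PSE

**Theorem 3.** *Computing a PSE in SSSCGs is gap-hard.*

*Proof.* **Mapping.** There are $2m$ followers. Resource $t$ always costs them $1$, and

$$c_{i,f}(1)=\frac1{1-w_i-\delta},\qquad c_{i,f}(2)=0,\qquad c_{i,f}(x)=\frac1{w_i-\delta}\quad(x\ge3).$$

The denominators lie in $(0,1)$. The leader pays $\epsilon$ when she is alone on an item, and $1/\delta$ in every other situation.

**Equilibria.** Fix $\sigma$, and let $S_\sigma$ be the set of items with $|\sigma_i-w_i|<\delta$. Call a load $x\ge1$ *cheap* for item $i$ if $c_i^\sigma(x)\le1$. We have

$$c_i^\sigma(1)=\frac{1-\sigma_i}{1-w_i-\delta},\qquad c_i^\sigma(2)=\frac{\sigma_i}{w_i-\delta},\qquad c_i^\sigma(x)>1\quad(x\ge3).$$

So load one is cheap exactly when $\sigma_i\ge w_i+\delta$, and load two exactly when $\sigma_i\le w_i-\delta$. Items in $S_\sigma$ have no cheap load, and every other item has exactly one.

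A follower can always pay $1$ on $t$, so the items in $S_\sigma$ are empty in every NE. Conversely, give every other item its cheap load and place the remaining followers on $t$. This is an NE, since everyone pays at most $1$ and every move costs at least $1$. Therefore

$$v^p(\sigma)=\epsilon\,\sigma(S_\sigma)+\frac{1-\sigma(S_\sigma)}{\delta}.$$

**If.** Given a solution $S$, put $\sigma_i=w_i$ for $i\in S$. Then $\sigma(S_\sigma)=1$, so there is a PSE of cost $\epsilon$.

**Only if.** If $v^p(\sigma)<1$, then $1-\sigma(S_\sigma)<\delta$. By Lemma 1, $S_\sigma$ is a solution. ∎

## 5. Polynomial-Time Algorithms for SSSCGs

When a pure commitment $e_i$ is fixed, we write $d_j=c_j^{e_i}$. Thus $d_i(x)=c_{i,f}(x+1)$, and $d_j(x)=c_{j,f}(x)$ for $j\ne i$. Running times count arithmetic operations and comparisons.

### 5.1. Monotonic Cost Functions

Assume that all costs are weakly monotonic, and fix $e_i$. Give each resource $j$ the sorted list $d_j(1),\dots,d_j(n-1)$. A configuration $\nu$ selects the first $\nu_j$ entries of list $j$. It is an NE exactly when no selected entry exceeds an unselected one, that is, when it selects $n-1$ smallest entries overall.

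Merging the lists and stopping after $n-1$ entries therefore gives an NE. Call it $\alpha^i$ if list $i$ loses every tie, and $\beta^i$ if list $i$ wins every tie. These have two properties.

1. If $\alpha^i_i>0$, then $d_i(\alpha^i_i)<d_j(\alpha^i_j+1)$ for all $j\ne i$, because list $i$ loses ties.
2. Among the NEs for $e_i$, $\beta^i$ has the largest load on $i$. Indeed, NEs differ only in which entries equal to the $(n-1)$-th smallest value they select, and $\beta^i$ takes as many as possible from list $i$. Hence $v^p(e_i)=c_{i,\ell}(\beta^i_i+1)$.

**Lemma 2.** *Let $\nu$ be an NE for $\sigma$, and let $\mu$ be an NE for $e_i$. Then $\mu_i\le\nu_i$ in each of the following cases:*

*(a) $\mu=\alpha^i$;*

*(b) $\sigma_i<1$ and the followers' costs are strictly monotonic.*

*Proof.* Suppose $\mu_i>\nu_i$. Then $\mu_j<\nu_j$ for some $j\ne i$. Monotonicity and the NE condition for $\nu$ give

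$$d_j(\mu_j+1)\le c_{j,f}(\nu_j)\le c_j^\sigma(\nu_j)\le c_i^\sigma(\nu_i+1)\le c_{i,f}(\nu_i+2)\le d_i(\mu_i).$$

In case (a), this contradicts property 1. In case (b), the fourth inequality is strict, so $\mu$ is not an NE. ∎

**Theorem 4.** *In an SSSCG with weakly monotonic costs, the profile $(e_i,\alpha^i)$ that is cheapest for the leader is an OSE. The cheapest profile $(e_i,\beta^i)$ is a PSE if the followers' costs are strictly monotonic, or if only pure commitments are allowed. Both can be found in time $O(nr\log r)$.*

*Proof.* Let $\nu$ be an NE for any $\sigma$. Choose $i$ in the support of $\sigma$ minimizing $c_{i,\ell}(\nu_i+1)$. The leader pays at least this amount at $(\sigma,\nu)$. By Lemma 2(a), she pays no more at $(e_i,\alpha^i)$, which proves the optimistic claim.

By property 2, the cheapest profile $(e_i,\beta^i)$ is pessimistically optimal among pure commitments. Now let the followers' costs be strictly monotonic, and suppose $\sigma$ is not pure. With $\nu$ and $i$ as above, Lemma 2(b) gives

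$$v^p(e_i)=c_{i,\ell}(\beta^i_i+1)\le c_{i,\ell}(\nu_i+1)\le v^p(\sigma).$$

So mixed commitments do no better.

For the running time, keep the heads of the lists in a single heap. Each of the $O(r)$ merges changes $O(n)$ keys, which are restored afterwards, and each change takes time $O(\log r)$. ∎

Strict monotonicity cannot be dropped from the pessimistic claim about mixed commitments [4, Prop. 3].

### 5.2. Pure Commitments with Arbitrary Costs

**Theorem 5.** *In an SSSCG where only pure commitments are allowed, an OSE and a PSE can be found in time $O(n^3r^3)$.*

*Proof.* Fix $e_i$. Guess a resource $h$ and a load $y\in\{1,\dots,n-1\}$, and let $y$ be the only *admissible* load for $h$. For $j\ne h$, call $z\in\{0,\dots,n-1-y\}$ admissible if

$$d_j(z+1)\ge d_h(y)\qquad\text{and, when } z>0,\qquad d_j(z)\le\min\{d_h(y),\,d_h(y+1)\}.$$

Every NE has admissible loads when $h$ is its most expensive occupied resource and $y=\nu_h$. Conversely, every configuration with admissible loads is an NE. Moves to and from $h$ are excluded directly, and a move from $j$ to $j'$, both different from $h$, is excluded by $d_j(\nu_j)\le d_h(y)\le d_{j'}(\nu_{j'}+1)$.

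It remains to choose admissible loads that sum to $n-1$. Add the resources other than $i$ one at a time, recording which totals in $\{0,\dots,n-1\}$ are attainable and how. This takes time $O(n^2r)$ and identifies every admissible load of $i$ that can be completed to a configuration.

Running over the $O(nr)$ guesses gives all loads that $i$ can have in an NE for $e_i$, and hence $v^o(e_i)$ and $v^p(e_i)$. Finally, try all $r$ choices of $i$. ∎

Without a leader, recording the least total cost for each attainable total finds a socially optimal NE in time $O(n^3r^2)$. The corresponding bound in [4] is $O(n^4r^3)$.

## 6. Conclusions and Future Works

Theorems 1–5 recover the classification of [4], using no result from that work. They add two small improvements: two actions per follower already suffice for hardness, and the algorithm for pure commitments is faster by a factor of $nr$. One case lies outside both Theorem 4 and [4, Thm. 8]: pessimistic mixed commitments in symmetric games whose followers' costs are only weakly monotonic. It would be interesting to know whether a comparably short argument settles its complexity.
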